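# Sharp stable ranges for configurations avoiding arbitrary subvarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petersen proved that the Borel–Moore homology of the space of $n$ points on an irreducible variety, avoiding finitely many forbidden configurations, is a finitely generated FI-module. He left the stable range open. We prove that if each forbidden configuration involves at most $k$ points, then rational representation stability in degree $i$ holds for $n\ge 2ki$, and rational stability of the unordered spaces holds for $n\ge ki$. Both bounds are attained on every complex variety. We also give integral ranges and explicit mod $p$ periods. The results hold for ordinary and intersection cohomology as well, with arbitrary singularities. They follow from a vanishing theorem that applies to a much larger class of $\mathrm{FI}^{op}$-varieties.

## 1. Introduction

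We work in one of two settings.

- **Betti:** the ground field is $\mathbb C$, and $R$ is $\mathbb Z$ or a field.
- **Étale:** the ground field $\kappa$ is arbitrary, cohomology is taken over $\bar\kappa$, and $R$ is $\mathbb Z_\ell$, $\mathbb Q_\ell$ or $\mathbb F_\ell$ with $\ell\ne\operatorname{char}\kappa$.

Let $M$ be a geometrically irreducible variety of dimension $d\ge1$. Let $\mathcal A$ be a finite collection of closed subsets $A\subsetneq M^{m_A}$ with $1\le m_A\le k$. Write $U_n=F_{\mathcal A}(M,n)\subset M^n$ for the set of tuples such that no ordered choice of $m_A$ distinct indices gives a point of $A$, for any $A\in\mathcal A$.

### Previous results

Petersen [P, Theorem 1.2] proved that $n\mapsto H^{BM}_{2dn-i}(U_n)$ is a finitely generated FI-module. He remarked that an explicit range should be possible, but did not give one. Explicit ranges are known for special $\mathcal A$:

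- distinct points on manifolds, rationally by Church [Ch] and integrally by Miller–Wilson [MW] and Bahran [Ba], among others;
- the unordered Vakil–Wood spaces of manifolds, by Kupers–Miller–Tran [KMT];
- linear subspace arrangements, with characteristic zero coefficients, by Gadish [Ga];
- spaces in which no $r$ points coincide, for which Ho [Ho] bounds the FI-hyperhomology of Borel–Moore chains, with characteristic zero coefficients and singularities allowed.

For ordinary cohomology of singular spaces, Tosteson [T] proved finite generation for configurations of distinct points, under a local hypothesis that excludes, for instance, nodal curves. He also asks for a stable range.

To my knowledge, no range was known for general $\mathcal A$, even for smooth $M$. For general singular $M$, finite generation of ordinary or intersection cohomology was not known either.

### New results

Let $g\geq 1$. Call an FI-module $V$ with finitely generated values **$g$-stable** if the following hold.

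(a) $V$ is generated in degrees $\le 2g$ and presented in degrees $\le 2g+1$. In particular $V$ is finitely generated, and $V_n=\operatorname{colim}_{S\subset[n],\,|S|\le 2g+1}V_S$.

(b) If $R$ is a field, then $\dim V_n$ is a polynomial in $n$ of degree $\le g$ for $n\ge 2g-1$.

(c) If $R$ is a field of characteristic zero, then $V$ is uniformly representation stable for $n\ge 2g$, and $(V_n)_{\mathfrak S_n}\to (V_{n+1})_{\mathfrak S_{n+1}}$ is an isomorphism for $n\ge g$.

**Theorem A.** *For every $M$ and $\mathcal A$ as above and every $i\ge1$, the FI-modules*
$$H^{BM}_{2dn-i}(U_n;R),\qquad H^i(U_n;R),\qquad IH^i(U_n;R)$$
*are $ki$-stable. In the last case $R$ is assumed to be a field.*

The first of these is Petersen's FI-module. The ranges do not depend on $M$, on its singularities, or on the number and degrees of the equations defining $\mathcal A$. For example, for $n$ points in $\mathbb P^2$ with no three collinear, $H^i(-;\mathbb Q)$ is representation stable for $n\ge 6i$, and it stabilizes for the unordered space when $n\ge 3i$.

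**Theorem B (sharpness).** *For every irreducible complex variety $M$ of positive dimension and all $k,i\ge1$, there is an $\mathcal A$ for which, with $R=\mathbb Q$ and $g=ki$, the degree in (b) and both ranges in (c) are optimal in all three theories.*

I do not claim that (a), or the onset in (b), is optimal.

The method does not require the spaces to lie in powers of a variety. An $\mathrm{FI}^{op}$-variety $X$ has *matching maps*
$$\mu_S\colon X_S\to\lim_{T\subsetneq S}X_T\qquad(S\neq\emptyset).$$

**Theorem C.** *Let $X$ be an $\mathrm{FI}^{op}$-variety with every $X_S$ nonempty and $X_\emptyset$ geometrically integral. Suppose that each $\mu_S$ is flat, that its nonempty geometric fibres are integral, and that it is an isomorphism for $|S|>k$. Then $H^{BM}_{2\dim X_n-i}(X_n;R)$, with flat pullback, is $ki$-stable for $i\ge1$. If the $\mu_S$ are smooth, so is $H^i(X_n;R)$.*

This covers configurations in the fibres of any flat family with geometrically integral fibres. It also covers arrays in $M^{S^r}$ avoiding closed conditions on principal subarrays of size $\le k$, where $k\ge r$. An example is the space of $n\times n$ matrices all of whose minors of size $\le s$ are nonzero, with $k=2s$.

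Each FI-module above is $H^i(C)$ for a natural complex $C$ of FI-modules. Put $\mathcal E^i_n=\mathbb H^i(\mathfrak S_n;C(n))$. When $\mathfrak S_n$ acts freely, this is the corresponding group of the unordered space.

**Theorem D.** *In Theorem A or C let $R=\mathbb F_p$ and $k'=\max(k,2)$, and let $q$ be the least power of $p$ exceeding $k'i$. Then $\dim\mathcal E^i_{n+q}=\dim\mathcal E^i_n$ for all $n\ge k'i$.*

### Method

A range cannot simply be read off from the stratification in [P]. The argument there (§4.3) treats the products of strata as an order ideal, which they need not be. For collinear triples, the product stratum $\{x_1=x_2\}$ lies inside the collinearity divisor of $\{1,2,j\}$ for every $j$.

Our proof is independent of that argument. We perform a Möbius inversion over *simplicial complexes on $[n]$* instead of strata, and use it to prove a vanishing line for FI-hyperhomology. The passage from such vanishing lines to stable ranges is due to [CMNR, GL, Ba]. It was applied to configuration spaces in [MW], and to highly cartesian cubes by Guès [Gu].

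## 2. Conventions

We may assume that $\kappa$ is algebraically closed and $M$ is reduced. We suppress Tate twists; with them, all FI-structure maps are Galois equivariant. Varieties are separated schemes of finite type. Degrees are cohomological, and diagrams of complexes are taken in derived $\infty$-categories. In §§3–5, $R$ is a field.

For a bounded constructible complex $L$ on $Y$, put
$$h(L)=\max_s\,\bigl(s+2\dim\operatorname{supp}\mathcal H^sL\bigr).$$
By the bound on cohomological dimension, $R\Gamma_c(Y,L)$ lies in degrees $\le h(L)$.

Call a morphism $f$ **good** of relative dimension $e$ if it is flat and its nonempty geometric fibres are integral of dimension $e$. Good maps are open. They are stable under base change and composition, and they include open immersions.

A good map has a trace $f_!R[2e]\to R$, compatible with base change and composition [SGA4, XVIII.2.9]. In either setting it is induced by the trace on the smooth locus of $f$, which is dense in every fibre. Over the image of $f$ it is an isomorphism on $\mathcal H^0$. Since $f_!R[2e]$ lies in degrees $\le0$, the space of maps $f_!R[2e]\to R$ is discrete. The traces in any commutative diagram of good maps are therefore automatically coherent.

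Fix a set $N$ with $n$ elements. A *cube* is a contravariant functor on the subsets of $N$. The total fibre of a cube $D$ of complexes is
$$\operatorname{tfib}D=\operatorname{Tot}\Bigl(D(N)\to\bigoplus_{|S|=n-1}D(S)\to\dots\to D(\emptyset)\Bigr),$$
with $D(N)$ unshifted.

## 3. Möbius inversion over simplicial complexes

A *simplicial complex* is a downward closed family $\Delta\subset 2^N$ containing $\emptyset$. It need not contain all singletons. Let $\operatorname{Min}\Delta$ be its set of minimal nonfaces.

Let $K(\Delta)$ be the complex with one basis element in degree $n-|S|$ for each $S\in\Delta$, and with the simplicial boundary as differential. It is the total fibre of the cube equal to $R$ on $\Delta$ and to $0$ elsewhere.

Let $D$ be a contravariant functor from simplicial complexes to complexes of $R$-modules. Define $G(\Delta)$ to be the total cofibre of
$$\mathcal J\mapsto D(\Delta\cup\mathcal J),\qquad \mathcal J\subset\operatorname{Min}\Delta,$$
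with $D(\Delta)$ unshifted.

**Lemma 1.** *The total fibre of $S\mapsto D(2^S)$ has a finite filtration whose graded pieces are the complexes $G(\Delta)\otimes K(\Delta)$, one for each $\Delta$.*

*Proof.* Let $E_{\Delta,Y}$ be the functor with constant value $Y$ on the subcomplexes of $\Delta$ and value $0$ elsewhere. Its associated cube has total fibre $Y\otimes K(\Delta)$.

For this functor, $G(\Delta)=Y$ and $G(\Gamma)=0$ for $\Gamma\ne\Delta$. This is clear unless $\Gamma\subsetneq\Delta$. In that case some $F\in\operatorname{Min}\Gamma$ lies in $\Delta$, and all maps in the $F$-direction of the cube defining $G(\Gamma)$ are equivalences.

For general $D$, choose $\Delta$ maximal with $D(\Delta)\neq0$. Then $G(\Delta)=D(\Delta)$, and there is a canonical map $E_{\Delta,D(\Delta)}\to D$. Its cofibre vanishes at $\Delta$ and has the same $G(\Gamma)$ as $D$ for all $\Gamma\ne\Delta$. Induct on the size of the downward closure of the support of $D$. ∎

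The next lemma is a form of the familiar mapping cone bound for Betti numbers of monomial ideals.

**Lemma 2.** *If $H^rK(\Delta)\ne0$, there are $F_1,\dots,F_r\in\operatorname{Min}\Delta$ with union $N$ such that $F_a\not\subset F_1\cup\dots\cup F_{a-1}$ for every $a$.*

*Proof.* For any finite list $\mathcal F$ of subsets of $N$, let $K(N,\mathcal F)$ be the analogous complex spanned by the sets containing no member of $\mathcal F$. We prove the statement for these complexes, with $F_a\in\mathcal F$, by induction on the length of the list.

If the list is empty, the complex is acyclic unless $N=\emptyset$, in which case $r=0$. If $\emptyset\in\mathcal F$, the complex is zero.

Otherwise, remove a member $F$ to obtain a list $\mathcal F'$. There is an exact sequence
$$0\to K(N,\mathcal F)\to K(N,\mathcal F')\to K\bigl(N\setminus F,\ (F'\setminus F)_{F'\in\mathcal F'}\bigr)\to0 .$$
So either the middle term has nonzero $H^r$, or the last term has nonzero $H^{r-1}$. In the first case apply the inductive hypothesis. In the second, apply it and place $F$ at the start of the resulting sequence. ∎

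## 4. The vanishing theorem

Let $(X_S)_{S\subset N}$ be a cube of varieties. Put $X_\Delta=\lim_{S\in\Delta}X_S$, so that
$$X_{\Delta\cup\Gamma}=X_\Delta\times_{X_{\Delta\cap\Gamma}}X_\Gamma .$$
For $F\neq\emptyset$, let $\partial F$ be the complex of proper subsets of $F$. Call the cube **good** if every matching map $\mu_F\colon X_F\to X_{\partial F}$ is good, say of relative dimension $e_F$.

Adding a minimal nonface $F$ to a complex gives a base change of $\mu_F$. Hence in a good cube all maps $X_\Delta\to X_\Gamma$ are good. In particular $\pi\colon X_\Delta\to X_\emptyset$ is good of relative dimension $e_\Delta=\sum_{\emptyset\ne F\in\Delta}e_F$.

Let $Z_F\subset X_{\partial F}$ be the closed complement of the image of $\mu_F$. For $m\ge 1$, let $c(m)$ be the least integer $c$ with $m\le k(2c-1)$. Thus $c(m)=1$ for $m\le k$. A good cube has **slope $\le k$** if:

- **(S1)** $\mu_F$ is an open immersion whenever $|F|>k$;
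- **(S2)** for all $W\subsetneq F$, the set $Z_F$ has codimension $\ge c(|F\setminus W|)$ in every fibre of $X_{\partial F}\to X_W$.

The empty set is understood to have infinite codimension.

**Theorem 3.** *Let $X$ be a good cube of slope $\le k$, and let $L$ be a bounded constructible complex on $X_\emptyset$. Put*
$$D(\Delta)=R\Gamma_c(X_\Delta,\pi^*L[2e_\Delta]),$$
*with the trace maps. Then the total fibre of $S\mapsto D(2^S)$ lies in degrees $\le h(L)-n/k$.*

*Proof.* Let $\Psi_F$ be the cone of the trace $\mu_{F!}R[2e_F]\to R$ on $X_{\partial F}$. On $Z_F$ its stalks are $R$ in degree $0$. Off $Z_F$ they lie in degrees $\le-2$, because the trace is an isomorphism on $\mathcal H^0$. If $|F|>k$, they vanish off $Z_F$, by (S1).

For $\mathcal J\subset\operatorname{Min}\Delta$, the variety $X_{\Delta\cup\mathcal J}$ is the fibre product over $X_\Delta$ of the base changes of the $\mu_F$ with $F\in\mathcal J$. Base change and the Künneth formula therefore give
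$$G(\Delta)=R\Gamma_c\Bigl(X_\Delta,\ \pi^*L[2e_\Delta]\otimes\bigotimes_{F\in\operatorname{Min}\Delta}\Psi_F\Bigr),\tag{1}$$
where each $\Psi_F$ is pulled back to $X_\Delta$.

By Lemma 1, it suffices to show that $G(\Delta)$ lies in degrees $\le h(L)-n/k-r$ whenever $H^rK(\Delta)\neq0$. Choose $F_1,\dots,F_r$ as in Lemma 2, and put
$$N_a=F_1\cup\dots\cup F_a,\qquad n_a=|N_a\setminus N_{a-1}|\ge1,\qquad c_a=c(n_a).$$
Then $\sum n_a=n$. For $J\subset[r]$, let $X^J\subset X_\Delta$ be the locally closed set of points whose image in $X_{\partial F_a}$ lies in $Z_{F_a}$ exactly when $a\in J$. These sets partition $X_\Delta$.

*Claim: the fibres of $X^J\to X_\emptyset$ have dimension $\le e_\Delta-\sum_{a\in J}c_a$.*

Let $\Delta_a=\Delta\cap2^{N_a}$ and $W_a=F_a\cap N_{a-1}\subsetneq F_a$. Factor $\pi$ into the maps
$$X_{\Delta_a}\to X_{\Delta_{a-1}\cup\partial F_a}\to X_{\Delta_{a-1}}\qquad(a=r,\dots,1).$$
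We have $\Delta_{a-1}\cap\partial F_a=2^{W_a}$. So the second map is a base change of $X_{\partial F_a}\to X_{W_a}$. For $a\in J$, the condition of lying in $Z_{F_a}$ lowers the fibre dimension of that map by at least $c_a$, by (S2). Adding the fibre dimensions along the tower proves the claim.

Suppose that the complex in (1) is nonzero on $X^J$. Then each $a\notin J$ has $|F_a|\le k$, and hence $c_a=1$. So on $X^J$ the tensor product of the $\Psi_F$ lies in degrees $\le-2\sum_{a\notin J}c_a$. By the claim, the restriction of the complex in (1) to $X^J$ has
$$h\ \le\ h(L)-2e_\Delta-2\sum_{a\notin J}c_a+2\Bigl(e_\Delta-\sum_{a\in J}c_a\Bigr)\ =\ h(L)-2\sum_{a=1}^r c_a .$$
This bound is independent of $J$, so it bounds the degrees of $G(\Delta)$. Finally,
$$2\sum c_a=r+\sum(2c_a-1)\ge r+\sum n_a/k=r+n/k.\qquad∎$$

## 5. Singular varieties and the three theories

Let $M_0$ be the smooth locus of $M$, and put $\Sigma=M\setminus M_0$. Let $L$ be one of
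$$R[2d],\qquad \omega_M,\qquad IC_M[d],$$
where $\omega_M$ is the dualizing complex and $IC_M$ is the perverse intersection complex. Each restricts to $R[2d]$ on $M_0$. Each has a canonical map to $\omega_M$ that is the identity there. This gives a map $\epsilon\colon R\Gamma_c(M,L)\to R$ extending the trace of $M_0$.

**Lemma 4.** *In all three cases $h(L|_\Sigma)\le-1$.*

*Proof.* For $R[2d]$, use $\dim\Sigma\le d-1$.

The support of $\mathcal H^s(IC_M|_\Sigma)$ has dimension at most $-s-1$, and also at most $d-1$. So for $IC_M[d]$ we get $h\le(s-d)+(-s-1)+(d-1)=-2$.

For $\omega_M$, let $\iota\colon Y\to M$ be a smooth connected stratum of a sufficiently fine stratification of $\Sigma$. No nonzero local section of the constant sheaf is supported on the nowhere dense set $Y$. So $\iota^!R$ lies in degrees $\geq1$, and it has locally constant cohomology. Its Verdier dual $\iota^*\omega_M$ therefore lies in degrees $\le-1-2\dim Y$. ∎

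Let $U_S\subset M^S$ be nonempty open subsets preserved by the projections. They form a good cube: $\mu_{\{j\}}$ maps an integral variety to a point, and $\mu_F$ is an open immersion for $|F|\ge2$. For $|F|\geq2$, the set $Z_F$ consists of the minimal forbidden configurations, and the codimension in (S2) can be measured in $M^{F\setminus W}$.

Put
$$D(S)=R\Gamma_c(U_S,L^{\boxtimes S}).\tag{2}$$
For $S\subset S'$, the map $D(S')\to D(S)$ is extension by zero to $U_S\times M^{S'\setminus S}$, followed by $\epsilon$ on the extra factors.

The dual of $D(S)$ has $i$-th cohomology $H^{BM}_{2d|S|-i}(U_S)$, $H^i(U_S)$ or $IH^i(U_S)$ respectively. The dual maps take the cross product with the fundamental class (respectively, the unit) and then restrict. These are the FI-structures in Theorem A. In the first case this is Petersen's structure, and in the second it is ordinary pullback.

**Theorem 5.** *If the cube $U$ has slope $\le k$, then the total fibre of (2) lies in degrees $\le-n/k$.*

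*Proof.* For $x\in M^S$, put $T(x)=\{j\in S:x_j\in\Sigma\}$. List the subsets of $N$ as $T_1,T_2,\dots$ in order of nondecreasing size. The sets
$$U_S^a=\{x\in U_S: T(x)\in\{T_1,\dots,T_a\}\}$$
are open and preserved by the projections. They therefore filter the cube $D$.

Consider the graded piece for $T=T_a$. It vanishes at $S$ unless $S\supset T$, so its total fibre is that of the face $S=T\sqcup J$ with $J\subset N\setminus T$. On this face its value is
$$R\Gamma_c\bigl(Y_J,\ (L|_\Sigma)^{\boxtimes T}\boxtimes R[2d|J|]\bigr),\qquad Y_J=U_{T\sqcup J}\cap(\Sigma^T\times M_0^J).$$
The maps are trace maps. Indeed, intersecting the pair $(U_S^a,U_S^{a-1})$ with the open set $M^T\times M_0^J$ does not change its difference $Y_J$, and $\epsilon$ restricts to the trace on $M_0$.

We check that $(Y_J)$ is a good cube of slope $\le k$.

*Faces of size one.* The variety $Y_{\{j\}}$ is open in $Y_\emptyset\times M_0$, so its matching map is good. Fix $x\in Y_\emptyset$. If $y\in U_{\{j\}}$ and $(x,y)\notin U_{T\cup\{j\}}$, then $(x_{T'},y)\in Z_{T'\cup\{j\}}$ for some nonempty $T'\subset T$. By (S2) for $U$, such $y$ form a nowhere dense set. So the matching map is surjective, which gives (S2).

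*Faces $F$ of size at least two.* The matching map is an open immersion. Let $x$ lie outside its image. A minimal forbidden subconfiguration of $x$ must involve all of $F$. Hence $x_{T'\cup F}\in Z_{T'\cup F}$ for some $T'\subset T$. So (S2) for $Y$ and $W\subsetneq F$ follows from (S2) for $U$ and the finitely many pairs $T'\cup W\subsetneq T'\cup F$.

By Lemma 4, the coefficient complex on $Y_\emptyset$ has $h\le-|T|$. By Theorem 3, the total fibre of this graded piece lies in degrees
$$\le-|T|-\frac{n-|T|}{k}\le-\frac nk.\qquad∎$$

## 6. Saturation

Condition (S2) can fail because a small configuration may have no extension. Two coincident points in $\mathbb P^2$, for instance, contain no collinear triple, but they cannot be extended by a third point. The following lemma removes this problem without changing the spaces for $n\geq k$. Gadish's normality hypothesis [Ga] plays a related role for linear arrangements.

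Let $X$ be as in Theorem C. Adding one face at a time shows that every $X_\Delta$ is irreducible, since an open map with irreducible fibres and irreducible target has irreducible source. The flat maps $\mu_F$ therefore have constant fibre dimension, so they are good. The spaces $F_{\mathcal A}(M,S)$ satisfy the hypotheses of Theorem C.

**Lemma 6.** *There is an open $\mathrm{FI}^{op}$-subvariety $X'\subset X$, with $X'_S=X_S$ for $|S|\ge k$, all of whose cubes are good of slope $\le k$.*

*Proof.* We first show that $X_{S\sqcup\{*\}}\to X_S$ is surjective when $|S|\ge k$. Fix a closed point $x\in X_S$. Starting from $2^S$, add the faces containing $*$ in order of increasing size. We show that at each stage $\Gamma$, the fibre $X_{\Gamma,x}$ over $x$ is nonempty.

Let $F=W\sqcup\{*\}$ be the next face. If $|F|>k$, adding it changes nothing. Otherwise $|W|<|S|$, so we can choose $j\in S\setminus W$. The injection $F\to S$ that fixes $W$ and sends $*$ to $j$ carries $x$ to a point of $X_F$ over $x_W$. Hence the open set $\mu_F(X_F)$ meets the fibre $\Phi$ of $X_{\partial F}\to X_W$ over $x_W$.

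The variety $\Phi$ is irreducible, and it is also the fibre of $X_{2^S\cup\partial F}\to X_S$ over $x$. The map $X_{\Gamma,x}\to\Phi$ is flat with nonempty source, so its image is a nonempty open set. This image must meet $\mu_F(X_F)$. So $X_{\Gamma\cup\{F\},x}$ is nonempty, as required.

Now let $X'_S$ be the image of $X_{S\sqcup[k]}\to X_S$. It is open. By the surjectivity just proved, it equals the image of $X_{S'}$ for every $S'\supset S$ with $|S'|\ge k$. So $X'$ is an $\mathrm{FI}^{op}$-subvariety with surjective structure maps, and it agrees with $X$ on sets of size at least $k$.

The matching maps of $X'$ are restrictions of the $\mu_F$ to open subsets of source and target, so they are good. For $|F|>k$, the composite $X_F=X'_F\to X'_{\partial F}\subset X_{\partial F}$ is an isomorphism, so the matching map of $X'$ is one too.

For $|F|\le k$ and $W\subsetneq F$, the map $X'_F\to X'_W$ is surjective. So the complement of the image of $X'_F$ is a proper closed subset of each irreducible fibre of $X'_{\partial F}\to X'_W$. Since $c(|F\setminus W|)=1$, this is (S2). ∎

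## 7. Proof of Theorems A and C

Now let $R$ be any of the allowed rings. We use three known facts.

1. For a complex $C$ of FI-modules, the total cofibre $Q(N)$ of $S\mapsto C(S)$, $S\subset N$, computes FI-hyperhomology at $N$. This is the Koszul complex of [CE].

2. Suppose a bounded complex of FI-modules has all its FI-hyperhomology in FI-degrees $\le g$, where $g\geq1$. If its homology modules have finitely generated values, they satisfy (a) and (b). This is the hyperhomology theorem of [Ba, §1.2], with both parameters $\theta$ equal to $g$.

3. In characteristic zero, an FI-module of weight $\le g$ and stability degree $\le g$ is uniformly representation stable for $n\ge2g$ [CEF, Proposition 3.3.3].

Here *weight $\le g$* means that every irreducible constituent has at most $g$ boxes below its first row. *Stability degree $\le g$* means that
$$(V_{[a]\sqcup[n]})_{\mathfrak S_n}\to(V_{[a]\sqcup[n+1]})_{\mathfrak S_{n+1}}\tag{3}$$
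is an isomorphism for all $a\ge0$ and $n\ge g$.

**Proposition 7.** *Let $C$ be a complex of FI-modules such that each $C(S)$ has bounded, finitely generated cohomology. Suppose that $Q(n)$ lies in degrees $\ge n/k$ for every $n$. Then $C$ lies in degrees $\geq 0$, and $H^i(C)$ is $ki$-stable for $i\ge1$.*

*Proof.* Define
$$C_m(N)=\operatorname*{hocolim}_{S\subset N,\ |S|\le m}C(S).$$
Then $C_m(N)=C(N)$ for $m\ge|N|$. The cofibre of $C_{m-1}\to C_m$ is the induced complex
$$I(Q(m))\colon\ N\mapsto\bigoplus_{S\subset N,\ |S|=m}Q(S).\tag{4}$$
It lies in degrees $\geq m/k$. Hence $C$ lies in degrees $\ge0$, and for $g=ki$ we have $H^i(C)=H^i(C_g)$.

The complex $C_g$ is cohomologically bounded. The FI-hyperhomology of (4) is concentrated in FI-degree $m$, so that of $C_g$ lies in FI-degrees $\le g$. Fact 2 gives (a) and (b).

Now let $R$ be a field of characteristic zero. A module induced from degree $m\le g$ has weight $\le g$, by Pieri's rule. It also satisfies (3) for $n\ge m$. To see this, it suffices to treat the free module on one generator of degree $m$. There, for $n\geq m$, the $\mathfrak S_n$-orbits of injections $[m]\to[a]\sqcup[n]$ correspond to all partial injections from $[m]$ to $[a]$.

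The weight bound passes to subquotients and extensions. Coinvariants are exact, so the five lemma along the filtration (4) gives (3) for $H^i(C_g)$ when $n\ge g$. Fact 3, together with (3) for $a=0$, gives (c). ∎

*Proof of Theorems A and C.* First replace the spaces by those of Lemma 6.

For Theorem A, take $D$ from (2). For Theorem C, take $D$ from Theorem 3, with $L=R[2\dim X_\emptyset]$ for Borel–Moore homology and $L=\omega_{X_\emptyset}$ for cohomology. In the latter case smoothness gives $\pi^*L[2e_\Delta]=\omega_{X_\Delta}$. Both choices satisfy $h(L)\le0$; for $\omega_{X_\emptyset}$, argue as in Lemma 4, using that $\iota^!R$ lies in degrees $\geq0$.

These constructions are functorial for all injections. So $C=R\mathrm{Hom}(D,R)$ is a complex of FI-modules, and $H^i(C)$ is the module in question. The complex $Q(n)$ is dual to $P=\operatorname{tfib}D$.

If $R$ is a field, Theorems 3 and 5 show that $P$ lies in degrees $\le-n/k$. If $R$ is $\mathbb Z$ or $\mathbb Z_\ell$, then $P$ is perfect and its formation commutes with derived reduction modulo a prime. Nakayama's lemma, applied to its top cohomology group, gives the same bound. In all cases $Q(n)$ lies in degrees $\ge n/k$, and Proposition 7 applies.

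It remains to undo the saturation, which changed only FI-degrees below $k\le g$. Properties (b) and (c) do not involve these degrees. Property (a) says that $H_j^{\mathrm{FI}}(V)_n=0$ for $j=0,1$ and $n>2g+j$. By the Koszul complex, this group involves only the $V_m$ with $m\ge n-j-1\ge2g$. So (a) is unaffected too. ∎

**Remark.** The proof uses only the slope, which can be much smaller than the number of points in a forbidden configuration. Suppose that $\mathcal A$ consists of partial diagonals defined by set partitions without singleton blocks, as for the Vakil–Wood spaces. In a minimal forbidden configuration every point equals another one. So the codimension in (S2) is at least $d\lceil|F\setminus W|/2\rceil$.

Theorems A and D therefore hold for these $\mathcal A$ with $k=2$ if $d=1$, and with $k=1$ if $d\ge2$, whatever the sizes of the partitions. In particular this supplies the range requested in [T] for all irreducible complex varieties.

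## 8. Proof of Theorem B

Choose a dense smooth open set $M_0\subset M$ with a smooth map $f\colon M_0\to\mathbb A^1$. Choose distinct $z_1,\dots,z_i\in f(M_0)$. Let $\mathcal A$ consist of $M\setminus M_0$ and the closures in $M^k$ of the hypersurfaces
$$f(x_1)+\dots+f(x_k)=z_a\qquad(1\le a\le i).$$
Then $U_n$ is smooth, so the three theories agree. Put $V_n=H^i(U_n;\mathbb Q)$ and $g=ki$.

For a $k$-subset $S\subset[n]$, the function $\phi_{a,S}=\sum_{j\in S}f(x_j)-z_a$ is invertible on $U_n$. Let $u_{a,S}\in H^1(U_n)$ be the pullback along it of the generator of $H^1(\mathbb C^\times)$. Let $\mathcal T_n$ be the set of tuples $\mathbf S=(S_1,\dots,S_i)$ of disjoint $k$-subsets of $[n]$, and put
$$u_{\mathbf S}=u_{1,S_1}\cdots u_{i,S_i}\in V_n .$$
The group $\mathfrak S_n$ permutes these classes.

Fix $\mathbf S$. A general point of the affine subspace $\{\sum_{j\in S_a}t_j=z_a\text{ for all }a\}$ lies in $f(M_0)^n$. It lies on no other hyperplane $\sum_{j\in S}t_j=z_b$ with $|S|=k$, because that sum is constant on the subspace only when $S$ is one of the $S_a$.

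Lift such a point to $M_0^n$. Near the lift, the $\phi_{a,S_a}$ are part of a coordinate system, and the other $\phi_{b,S}$ do not vanish. A small coordinate torus $\tau_{\mathbf S}\subset U_n$ then satisfies
$$\langle u_{\mathbf S'},\tau_{\mathbf S}\rangle=\delta_{\mathbf S,\mathbf S'}.$$
Hence $V_n$ contains the permutation representation $\mathbb Q[\mathcal T_n]$.

*Degree.* The number $|\mathcal T_n|$ is a polynomial in $n$ of degree $g$. So the degree in (b) is attained.

*Representation stability.* The set $\mathcal T_{2g}$ maps onto the set of $g$-subsets of $[2g]$. So $V_{2g}$ contains the irreducible representation of shape $(g,g)$. This shape cannot be obtained from a partition of $2g-1$ by lengthening the first row. Stability therefore fails at $n=2g-1$.

*Coinvariants.* Take $n=g$, so that each $j\in[g]$ lies in some $S_a$. Fill in the $a$-th circle of $\tau_{\mathbf S}$ with a disc. On the resulting chain only $\phi_{a,S_a}$ has zeros, so forgetting the $j$-th point maps the chain into $U_{[g]\setminus\{j\}}$. Hence $\tau_{\mathbf S}$ pairs to zero with every class pulled back from $g-1$ points.

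The invariant functional $\sum_{\sigma\in\mathfrak S_g}\sigma\tau_{\mathbf S}$ thus vanishes on the image of $V_{g-1}$, and it takes the value $(k!)^i$ on $u_{\mathbf S}$. So $(V_{g-1})_{\mathfrak S_{g-1}}\to(V_g)_{\mathfrak S_g}$ is not surjective. ∎

## 9. Proof of Theorem D

We use the divided power structure of Nagpal–Snowden [NS]. Let $\mathbf D$ be the divided power algebra over $\mathbb F_p$, with basis elements $x^{[r]}$ of grade $r$. For an FI-module $V$, the sum
$$\operatorname{Inv}V=\bigoplus_nV_n^{\mathfrak S_n}$$
is a graded $\mathbf D$-module. For $v\in V_n^{\mathfrak S_n}$, the element $x^{[r]}v$ is the sum of the images of $v$ over all $n$-subsets of $[n+r]$.

Since $n\ge k'i\geq k$, we may use the saturated complex $C$ of §7. Then $E=\mathrm R\!\operatorname{Inv}(C)$ is a complex of graded $\mathbf D$-modules with $H^i(E)_n=\mathcal E_n^i$.

By Dold's theorem, in the form given in [NS], $\bigoplus_rH^b(\mathfrak S_r;\mathbb F_p)$ is a finitely generated free $\mathbf D$-module. By Nakaoka's theorem, $\dim H^b(\mathfrak S_r;\mathbb F_p)$ is constant for $r\ge2b$. So the generators have grade $\le2b$.

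The filtration (4) induces a filtration of $E$ that is finite in each grade. By Shapiro's lemma and the Künneth formula, its $m$-th piece has cohomology
$$\mathbb H^*(\mathfrak S_m;Q(m))\otimes\bigoplus_rH^*(\mathfrak S_r;\mathbb F_p).$$
Here the first factor has grade $m$, and $\mathbf D$ acts on the second. This is a free $\mathbf D$-module. The first factor vanishes in degrees $a<m/k$. So there are finitely many generators in each degree $j=a+b$, over all $m$, and they have grade $\le ka+2b\le k'j$.

It follows that
$$W^j=H^j(E\otimes^L_{\mathbf D}\mathbb F_p)$$
is finite-dimensional and lies in grades $\le k'j$. By adjoining generators in order of increasing grade, we obtain a minimal free model of $E$ whose $j$-th term is $\mathbf D\otimes W^j$. In
$$\mathbf D\otimes W^{i-1}\to\mathbf D\otimes W^i\to\mathbf D\otimes W^{i+1},\tag{5}$$
all matrix entries have grade $\le k'i<q$.

By Lucas's theorem, the $x^{[r]}$ with $r<q$ span a subalgebra $\mathbf D'$, and $\mathbf D$ is free over $\mathbf D'$ on the elements $x^{[tq]}$, $t\geq0$. So (5) is extended from a complex over $\mathbf D'$. The middle cohomology $H'$ of that complex lies in grades $\le k'i+q-1$, and
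$$\dim\mathcal E_n^i=\sum_{t\ge0}\dim H'_{n-tq}.$$
Therefore $\dim\mathcal E^i_{n+q}-\dim\mathcal E^i_n=\dim H'_{n+q}$, which is zero for $n\ge k'i$. ∎

**Example: the period can be attained.** Let $p$ be odd, and suppose that $k\ge2$ is not a power of $p$. Take $M=\mathbb P^1_{\mathbb C}$, and forbid the closure of $x_1+\dots+x_k=0$. This is an irreducible divisor of multidegree $(1,\dots,1)$.

Then $H^1(U_n;\mathbb F_p)$ is the kernel of the cycle class map $\mathbb F_p\bigl[\binom{[n]}k\bigr]\to\mathbb F_p^n$. Since $H^1(\mathfrak S_n;\mathbb F_p)=H^2(\mathfrak S_n;\mathbb F_p)=0$, the group $\mathcal E^1_n$ is the space of invariants of this kernel. For $n\geq k$, it is nonzero exactly when $p$ divides $\binom{n-1}{k-1}$. By Lucas's theorem, its minimal eventual period is the least power of $p$ exceeding $k-1$, which is $q$.

## References

- [Ba] C. Bahran, *Regularity and stable ranges of FI-modules*, arXiv:2203.06698.
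- [Ch] T. Church, *Homological stability for configuration spaces of manifolds*, Invent. Math. 188 (2012).
- [CE] T. Church and J. Ellenberg, *Homology of FI-modules*, Geom. Topol. 21 (2017).
- [CEF] T. Church, J. Ellenberg and B. Farb, *FI-modules and stability for representations of symmetric groups*, Duke Math. J. 164 (2015).
- [CMNR] T. Church, J. Miller, R. Nagpal and J. Reinhold, *Linear and quadratic ranges in representation stability*, arXiv:1706.03845.
- [Ga] N. Gadish, *Representation stability for families of linear subspace arrangements*, arXiv:1603.08547.
- [GL] W. L. Gan and L. Li, *Linear stable range for homology of congruence subgroups via FI-modules*, Selecta Math. 25 (2019).
- [Gu] N. Guès, *Periodicity in the homology of moduli spaces of disconnected submanifolds*, arXiv:2512.11637.
- [Ho] Q. P. Ho, *Higher representation stability for ordered configuration spaces*, arXiv:2004.00252.
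- [KMT] A. Kupers, J. Miller and T. Tran, *Homological stability for symmetric complements*, Trans. Amer. Math. Soc. 368 (2016).
- [MW] J. Miller and J. Wilson, *FI-hyperhomology and ordered configuration spaces*, Proc. Amer. Math. Soc. 148 (2020).
- [NS] R. Nagpal and A. Snowden, *Periodicity in the cohomology of symmetric groups via divided powers*, arXiv:1705.10028.
- [P] D. Petersen, *A spectral sequence for stratified spaces and configuration spaces of points*, arXiv:1603.01137.
- [SGA4] M. Artin, A. Grothendieck and J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Tome 3, Lecture Notes in Math. 305.
- [T] P. Tosteson, *Lattice spectral sequences and cohomology of configuration spaces*, arXiv:1612.06034.
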